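# A short proof of the Chirivì–Maffei plückerization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirivì and Maffei proved that, under six hypotheses, the coordinate ring $A$ of a spherical variety $G/H$ inherits a standard monomial theory and straightening relations from a Kac–Moody flag variety. They applied this to the model varieties of types A, B and C. We give short proofs of both results. The general theorem, including the degeneration to a Richardson variety, follows from a direct computation of an associated graded ring of $A$. One of the six hypotheses is not needed. For model varieties, the proof reduces to a weight identity, a dimension count and the exponential formula for a pure spinor.

## 1. Introduction

### Previous results

Littelmann [L] constructed a standard monomial theory for flag and Schubert varieties of symmetrizable Kac–Moody groups. Its straightening relations are treated in [C]. Chirivì, Littelmann and Maffei [CLM] proposed transferring this theory to certain symmetric varieties. Chirivì and Maffei [CM] repaired a gap in that argument and proved a general transfer theorem [CM, Theorem 8], with an equivariant degeneration [CM, Corollary 9]. They applied it to model varieties [CM, §5].

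The later paper [BCGM] gives a standard monomial theory for Cox rings of wonderful varieties. That theory comes from multicones over flag varieties of $G$, rather than from the Plücker relations of a larger group. I know of no proof of the theorem of [CM] other than the original one.

The original proof uses the decomposition of the coordinate ring of a "ridge" Richardson variety [CLM, Theorem 39 and Corollary 40]. It proves a lemma on the generators, then the straightening relations, and then the basis property by a filtered dimension count. The degeneration is constructed separately, by generators and relations. The application to model varieties takes five more lemmas [CM, Lemmas 10–14] and a construction by finite-dimensional truncations from [CLM, §5].

### What is new

We filter $A$ by the image of a grading on the coordinate ring of the flag variety, and compute $\operatorname{gr}A$ first. This simplifies the proof in three ways.

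1. The basis and the degeneration are read off from $\operatorname{gr}A$. Neither needs a lemma on generators, a monomial order or a straightening argument. The filtration is multiplicative by definition, so the tensor product hypothesis Hp5 of [CM] is not needed.

2. When the lowest Plücker coordinate maps to a nonzero constant, hypothesis Hp2 can be replaced by an inequality between two dimensions. The decomposition theorem of [CLM] is therefore not used, even for model varieties.

3. For model varieties, one explicit formula replaces the truncations and the enveloping algebra induction of [CM, Lemma 13].

No result proved in [CM] or [CLM] is used. Beyond textbook Lie theory, we use the standard monomial theory of [L, C], which is needed to state the theorem. In §5 we also use, as [CM] does, the known fact that the varieties considered there are model varieties [GZ, Lu].

Passing to an associated graded ring is a standard technique; see [P] for algebras with a group action. The data in §5 are those of [CM]. The subgroup of type $\mathsf D_{\ell+1}$ used there appears in [CM, Lemma 12], where it serves to check Hp6.

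## 2. Setting and statement

The ground field $k$ is algebraically closed of characteristic zero.

Let $K$ be a symmetrizable Kac–Moody group with maximal torus $T_K$ and Borel subgroup $B_K$. Let $G$ be the semisimple part of a standard Levi subgroup of finite type, with maximal torus $T$ and simple roots $\Delta$. Thus $GB_K=B_KG$ is a parabolic subgroup. We write $V_\lambda$ for the irreducible $G$-module of highest weight $\lambda$.

Let $Z$ be an integrable irreducible $K$-module of highest weight $\Lambda$ whose highest weight vector $v_0$ is fixed by $G$. Let $\mathcal F=K[v_0]\subset\mathbb P(Z)$ and $\mathcal L=\mathcal O(1)$. The ring
$$\Gamma=\bigoplus_{n\ge0}H^0(\mathcal F,\mathcal L^n)$$
is generated by the restricted dual $Z^*$. We write $\Gamma_{\mathcal Y}$ for the corresponding ring of a subvariety $\mathcal Y$.

A section of $\mathcal L^n$ of weight $-n\Lambda+\sum m_\alpha\alpha$, with the sum over the simple roots of $K$, has **depth** $\sum_{\alpha\notin\Delta}m_\alpha$. Depth is a $G$-stable $\mathbb N$-grading of the algebra $\Gamma$. We write $\Gamma_d$, $Z_d^*$, and so on for the parts of depth $d$.

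### Standard monomials

We use the following facts from [L, C], in the form recalled in [CM, §3.1].

**(S1)** $Z^*$ has a basis $\mathbb F$ of weight vectors, with a transitive antisymmetric relation $\leftarrow$ along which weights increase. The *standard monomials* $f_1\cdots f_n$, with $f_1\leftarrow\cdots\leftarrow f_n$, form a basis of $\Gamma$. The lowest weight vector $f_0\in\mathbb F$ satisfies $f_0\leftarrow f$ for all $f\in\mathbb F$, including $f_0$.

**(S2)** For a Schubert variety $\mathcal S$, let $\mathbb F_{\mathcal S}$ be the finite set of $f\in\mathbb F$ that do not vanish identically on $\mathcal S$. Restriction $\Gamma\to\Gamma_{\mathcal S}$ is onto. Its kernel is spanned by the standard monomials with a factor outside $\mathbb F_{\mathcal S}$. For $\mathcal R=\mathcal S\cap\{f_0=0\}$ one has $\Gamma_{\mathcal R}=\Gamma_{\mathcal S}/(f_0)$.

**(S3)** There is a monomial order $<_t$ refining $\leftarrow$ with the following property. Each nonstandard product $ff'$ equals in $\Gamma$ a linear combination $P_{f,f'}$ of standard quadratic monomials that have the same weight as $ff'$ and are $<_t ff'$. These are the *Plücker relations*.

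### The theorem

Let $G/H$ be spherical, and write
$$A=k[G/H]=\bigoplus_{\lambda\in\Omega}A(\lambda),\qquad A(\lambda)\cong V_\lambda^* .$$
Assume that the monoid $\Omega$ is free on $\varepsilon_1,\dots,\varepsilon_\ell$, and put $|\sum n_i\varepsilon_i|=\sum i\,n_i$.

Let $\varphi:\Gamma\to A$ be a $G$-equivariant algebra homomorphism. Then $\kappa=\varphi(f_0)$ is $G$-invariant, hence a constant. Put
$$F_d=\varphi(\Gamma_0\oplus\cdots\oplus\Gamma_d),\qquad F_{-1}=0,\qquad \operatorname{gr}A=\bigoplus_{d\ge 0} F_d/F_{d-1}.$$

Fix a $G$-stable Schubert variety $\mathcal S$, and let $\mathcal R$ be as in (S2). Put $\mathbb F_0=\mathbb F_{\mathcal S}\setminus\{f_0\}$; its elements have positive depth. Let $N\subset Z^*$ be the $G$-module of linear forms vanishing on $\mathcal S$. By (S2), $N$ has basis $\mathbb F\setminus\mathbb F_{\mathcal S}$ and generates the ideal of $\mathcal S$.

To express relations, let $k[u]=k[u_f:f\in\mathbb F_0]$, with $\deg u_f$ equal to the depth of $f$. Define $\psi:k[u]\to A$ by $\psi(u_f)=\varphi(f)$. Order monomials first by $\deg$ and then by $<_t$. This is a monomial order $\prec$ refining $\leftarrow$.

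A **substitution** is a linear map $\sigma:Z^*\to k[u]$ such that
$$\psi\sigma=\varphi|_{Z^*},\qquad \sigma(f_0)=\kappa,\qquad \sigma(f)=u_f\ \ (f\in\mathbb F_0),\qquad \deg\sigma(f)<d\ \ (f\in N_d).$$
We extend it multiplicatively to the symmetric algebra of $Z^*$.

**Theorem 1.** *Assume*

- **(a)** $A(\varepsilon_i)\subset\varphi(Z_i^*)$ *for* $1\le i\le\ell$;
- **(b)** $\varphi(N_d)\subset\bigoplus_{|\lambda|<d}A(\lambda)$ *for all* $d$;

*and one of*

- **(c)** $\Gamma_{\mathcal R}\cong A$ *as $G$-modules;*
- **(c′)** $\kappa\ne0$ *and* $\dim\mathcal S\le\operatorname{trdeg}_kA$.

*Then the following hold.*

1. *The filtration $(F_d)$ exhausts $A$, and $\varphi$ induces an isomorphism of graded $G$-algebras $\Gamma_{\mathcal S}/(f_0-\kappa)\cong\operatorname{gr}A$.*
2. *The elements $\varphi(m)$, for $m$ a standard monomial in $\mathbb F_0$, form a basis of $A$. Those with $m$ of depth at most $d$ form a basis of $F_d$.*
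3. *Substitutions exist. For any substitution $\sigma$, the polynomials*
$$\hat R_{f,f'}=u_fu_{f'}-\sigma(P_{f,f'})\qquad(f,f'\in\mathbb F_0,\ ff'\text{ nonstandard})$$
*are straightening relations: they lie in $\ker\psi$, and every monomial of $\sigma(P_{f,f'})$ is $\prec u_fu_{f'}$. They generate $\ker\psi$.*
4. *There is a flat $k^*\times G$-equivariant degeneration of $A$ to $\Gamma_{\mathcal R}$ in two steps.*

## 3. Proof of Theorem 1

Put $C=\Gamma_{\mathcal S}/(f_0-\kappa)$. It is graded by depth, since $f_0$ has depth zero.

**Part 1.** The spaces $F_d$ are $G$-stable, and $F_dF_e\subset F_{d+e}$. By (a), a lowest weight vector $a_i$ of $A(\varepsilon_i)$ lies in $F_i$. Let $\lambda=\sum n_i\varepsilon_i$. Since $A$ is a domain, $\prod a_i^{n_i}$ is nonzero, so it generates $A(\lambda)$. Hence
$$A(\lambda)\subset F_{|\lambda|}.\tag{3.1}$$
So the filtration is exhaustive, and $\operatorname{gr}A\cong A$ as $G$-modules by complete reducibility.

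The maps $\Gamma_d\to F_d/F_{d-1}$ define a surjection of $G$-algebras $\Gamma\to\operatorname{gr}A$ that kills $f_0-\kappa$. It also kills $N$, because (b) and (3.1) give $\varphi(N_d)\subset F_{d-1}$. We obtain a surjection
$$\pi:C\longrightarrow\operatorname{gr}A .$$
It remains to show that $\pi$ is injective.

*Assume (c).* In each degree choose a $G$-stable complement to $f_0\Gamma_{\mathcal S}$ in $\Gamma_{\mathcal S}$, and let $M$ be their sum. Then $\Gamma_{\mathcal S}=k[f_0]\otimes M$, so
$$C\cong M\cong\Gamma_{\mathcal R}\cong A\cong\operatorname{gr}A$$
as $G$-modules. All multiplicities are finite, so the surjection $\pi$ is injective.

*Assume (c′).* Then $C$ is the coordinate ring of the affine chart $\{f_0\ne0\}$ of $\mathcal S$. It is a domain of dimension $n=\dim\mathcal S$, generated by finitely many elements of positive depth. If $\ker\pi\ne0$, then $\operatorname{gr}A$ has Krull dimension less than $n$, so $\dim F_d=O(d^{n-1})$. But some $F_e$ contains $n$ algebraically independent elements, so $\dim F_{ed}\ge\binom{d+n}{n}$. This is a contradiction.

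**Part 2.** By (S1) and (S2), the standard monomials in $\mathbb F_0$ form a basis of $\Gamma_{\mathcal S}$ over $k[f_0]$. They therefore form a homogeneous $k$-basis of $C\cong\operatorname{gr}A$. By induction on $d$, the lifts $\varphi(m)$ of those of depth at most $d$ form a basis of $F_d$.

**Part 3.** Substitutions exist by Part 2, since $\varphi(N_d)\subset F_{d-1}$. Also $\psi(\hat R_{f,f'})=\varphi(ff'-P_{f,f'})=0$.

Let $ff'$ have depth $d$, and let $ab$ be a monomial of $P_{f,f'}$. It has depth $d$, and $ab<_tff'$. There are three cases.

- If $a$ or $b$ lies in $N$, then $\deg\sigma(ab)<d$.
- If $a,b\in\mathbb F_0$, then $\sigma(ab)=u_au_b\prec u_fu_{f'}$.
- If $a=f_0$ and $b\in\mathbb F_0$, then $\sigma(ab)=\kappa u_b$. Here $u_b\prec u_fu_{f'}$ because $b<_tf_0b<_tff'$.

So the $\hat R_{f,f'}$ are straightening relations. Every nonstandard monomial has a nonstandard quadratic factor. By induction on $\prec$, every polynomial is congruent modulo these relations to a combination of standard monomials. By Part 2, the relations generate $\ker\psi$.

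**Part 4.** The Rees algebra $\bigoplus_dF_dt^d\subset A[t]$ is flat over $k[t]$. Its fibres at $t=1$ and $t=0$ are $A$ and $\operatorname{gr}A\cong C$. The algebra $\Gamma_{\mathcal S}$ is free over $k[f_0]$. Its fibres at $f_0=\kappa$ and $f_0=0$ are $C$ and $\Gamma_{\mathcal R}$. Both families are graded $G$-algebras in which the parameter is invariant of degree one. ∎

## 4. The theorem of Chirivì and Maffei

In [CM], the variety $\mathcal S$ is built from a chain $e=w_0<w_1<\dots<w_\ell$ in the Bruhat order, called a ridge. By definition, $w_i\Lambda$ is obtained from $w_{i-1}\Lambda$ by applying an element of the Weyl group of $G$ and subtracting a simple root outside $\Delta$. So the extremal vector $p_i=w_if_0$ has depth $i$. Let $V_i\subset Z_i^*$ be the $G$-module it generates; in particular $V_0=kf_0$.

The Schubert variety is $\mathcal S=\overline{B_Kw_Gw_\ell[v_0]}$, where $w_G$ is the longest element of the Weyl group of $G$. The variety $\mathcal R$ is taken to be $G$-stable. Hence $\mathcal S=\overline{B_K\mathcal R}$ is $G$-stable, and it contains all the points $w_i[v_0]$.

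The hypotheses of [CM] are as follows.

- **Hp1.** $\Omega$ is free.
- **Hp2.** $H^0(\mathcal R,\mathcal L^n)\cong\bigoplus_{n_1+\dots+n_\ell=n}A(\sum n_i\varepsilon_i)$ for all $n$.
- **Hp3.** There is a $G$-equivariant algebra homomorphism $\varphi:\Gamma\to A$.
- **Hp4.** With the $\varepsilon_i$ suitably numbered, $\varphi$ maps $V_i$ isomorphically onto $A(\varepsilon_i)$ for $1\le i\le\ell$.
- **Hp5.** If $\lambda,\mu,\nu\in\Omega$ and $V_\nu^*\subset V_\lambda^*\otimes V_\mu^*$, then $|\nu|\le|\lambda|+|\mu|$.
- **Hp6.** If a submodule of $Z_d^*$ is isomorphic to $V_\lambda^*$ with $\lambda\in\Omega$, then $|\lambda|\le d$. Equality holds exactly for the submodules $V_0,\dots,V_\ell$.

**Corollary 2** ([CM, Theorem 8 and Corollary 9], without Hp5). *Under Hp1–Hp4 and Hp6, all conclusions of Theorem 1 hold.*

*Proof.* Hp4 gives (a), and Hp2 gives (c). Since $p_i$ does not vanish at $w_i[v_0]\in\mathcal S$, no $V_i$ is contained in $N$. So Hp6 and Schur's lemma give (b). ∎

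The order and the relations in [CM] are the ones in Theorem 1. There $u_f$ has degree $i$ when $f|_{\mathcal R}$ lies in the copy of $V_{\varepsilon_i}^*$. That copy is $V_i|_{\mathcal R}$, so this degree is the depth of $f$.

To form the relations, [CM] takes a basis of $kf_0\oplus N$, in the depths that occur, consisting of weight vectors $f$ that generate irreducible modules $V_\lambda^*$. Each such $f$ is replaced by a polynomial of degree $|\lambda|$ representing $\varphi(f)$, or by $0$ if $\lambda\notin\Omega$. By Hp6 and the proof above, every such choice is a substitution.

**Remark 3.** The proof does not require the generators $\varphi(f)$ to lie in $\bigoplus_iA(\varepsilon_i)$, but one can always arrange this. By Hp2 for $n=1$,
$$Z^*=V_0\oplus V_1\oplus\dots\oplus V_\ell\oplus N.\tag{4.1}$$
For $f\in\mathbb F_0$ of depth $i$, let $\tilde f$ be its component in $V_i$. The $\varphi(\tilde f)$ form a basis of $\bigoplus_iA(\varepsilon_i)$, and $\varphi(\tilde f)\equiv\varphi(f)$ modulo $F_{i-1}$. So Part 2 holds for these generators too. So does Part 3, after adding terms of lower degree to $\sigma(f)=u_f$.

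## 5. Model varieties

Let $\bar G$ be $\mathrm{SL}_{\ell+1}$, $\mathrm{SO}_{2\ell+1}$ or $\mathrm{Sp}_{2\ell}$, with $\ell\ge2$. Let $G$ be its simply connected cover and $E$ its standard module. Define $v\in E$ and $\omega=\sum_{s=1}^m a_s\wedge b_s\in\bigwedge^2E$ as follows.

- **Type A.** Let $m=\lceil\ell/2\rceil$. For $\ell$ even, $a_1,b_1,\dots,a_m,b_m,v$ is a basis of $E$. For $\ell$ odd, $a_1,b_1,\dots,a_m,b_m$ is a basis and $v=a_m$.
- **Type B.** Let $m=\ell$. The $(a_s,b_s)$ are mutually orthogonal hyperbolic pairs, and $v$ spans their orthogonal complement.
- **Type C.** Let $m=\lceil\ell/2\rceil$. The pairs $(a_s,b_s)$, $1\le s\le\ell$, form a symplectic basis, and $v=a_m$.

The varieties of [CM, §5.1] are the orbits
$$X=G/H=G\cdot(v,\omega)\subset E\oplus{\textstyle\bigwedge^2}E.$$
They are *model varieties* [GZ, Lu]: the ring $A=k[X]$ contains each irreducible $\bar G$-module exactly once.

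Let $x_1,\dots,x_\ell\in E$ be weight vectors for the first $\ell$ weights $e_1,\dots,e_\ell$, in the usual order, and let $W$ be their span. Then $\Omega$ is free on $\varepsilon_i=e_1+\dots+e_i$. The linear extension of $|\cdot|$ satisfies $|e_i|=1$ for $i\le \ell$. Hence $|\alpha_i|=0$ for $i<\ell$, while $|\alpha_\ell|$ equals $\ell+1$, $1$ or $2$ in types A, B, C respectively.

Following [CM], define $K$ by joining two new nodes $\alpha_0,\beta_0$ to $\alpha_1$ by simple edges. Let $\Lambda$ be the fundamental weight of $\alpha_0$, and normalize $f_0(v_0)=1$.

**Theorem 4** ([CM, §5]). *With $\mathcal S$ and $\varphi$ as defined below, conditions (a), (b) and (c′) hold, with $\kappa=1$. So all conclusions of Theorem 1 hold for these model varieties.*

*Proof.* Consider a weight $\Lambda-\sum m_\alpha\alpha$ of $Z$, or a negative root $-\sum m_\alpha\alpha$. Call $d=m_{\alpha_0}+m_{\beta_0}$ its depth and $\delta=m_{\alpha_\ell}\ge0$ its **defect**. On $T$ we have $\Lambda=0$ and $\alpha_0=\beta_0=-e_1$. So its restriction $\mu$ to $T$ satisfies
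$$|\mu|=d-\delta\,|\alpha_\ell|.\tag{5.1}$$

Deleting the node $\alpha_\ell$ gives a subgroup $K_0$ of type $\mathsf D_{\ell+1}$. The defect zero part $Z^0$ of $Z$ is the irreducible $K_0$-module generated by $v_0$, a half-spin module. We use its usual model [Ch]:
$$Z^0={\textstyle\bigwedge^{\rm even}}W',\qquad W'=kx_0\oplus W,\qquad v_0=1 .$$
Here $\bigwedge^2W'\subset\operatorname{Lie}K_0$ acts by exterior multiplication, and $x_0\wedge x_1$ is a root vector for $-\alpha_0$. Root vectors for $-\beta_0,-\alpha_1,\dots,-\alpha_{\ell-1}$ are the elementary matrices $x_0\mapsto x_1,\ x_1\mapsto x_2,\ \dots,\ x_{\ell-1}\mapsto x_\ell$. For $0\le i\le\ell$ put
$$y_i=\begin{cases}x_1\wedge\dots\wedge x_i& i\text{ even},\\ x_0\wedge x_1\wedge\dots\wedge x_i& i\text{ odd}.\end{cases}$$
Let $p_i\in Z_i^*$ be the weight vector dual to $y_i$.

**Step 1: the Schubert variety and its dimension.** The spinor variety $Y=K_0[v_0]$ has dimension $\ell(\ell+1)/2$ and spans $\mathbb P(Z^0)$. It is stable under the parabolic subgroup $K_0B_K$. This subgroup contains the stabilizer $P\subset G$ of $W$.

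Put $\mathcal S=G\cdot Y$. It is the image of $G\times^PY$, so it is closed and irreducible. It is $B_K$-stable because $B_KG=GB_K$. Thus $\mathcal S$ is a $G$-stable Schubert variety, and
$$\dim\mathcal S\le\dim G/P+\dim Y=\begin{cases}\ell(\ell+3)/2&\text{in type A},\\ \ell(\ell+1)&\text{in types B and C}.\end{cases}$$

The right side equals $\dim X$. To see this, write $\mathrm{Sp}'_{2m}$ for the stabilizer of a nonzero vector in $\mathrm{Sp}_{2m}$; it has dimension $2m^2-m$. The stabilizer of $(v,\omega)$ in $\bar G$ is:

- $\mathrm{Sp}_{2m}$ or $\mathrm{Sp}'_{2m}$ in type A, for $\ell$ even or odd respectively;
- $\mathrm{GL}_\ell$ in type B;
- $\mathrm{Sp}'_{2m}\times\mathrm{Sp}_{2\ell-2m}$ in type C.

Subtracting its dimension from $\dim G$ gives the stated values. As $X$ is quasi-affine, $\dim X=\operatorname{trdeg}_kA$. This proves the inequality in (c′).

**Step 2: condition (b).** Suppose $V_\lambda^*\subset N_d$. Since $N_d$ is $T_K$-stable, it contains a $T_K$-weight vector $f$ of $T$-weight $-\lambda$. This $f$ vanishes on $Y$, hence on $Z^0$. So it pairs with a weight space of $Z$ of depth $d$ and positive defect. By (5.1), $|\lambda|<d$.

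**Step 3: the homomorphism.** Let $\mathfrak u$ be the sum of the negative root spaces of positive depth. It is a locally finite $G$-module.

The root vectors $x_0\wedge x_1$ and $x_1\wedge x_2$ in $\mathfrak u$ have depths $1,2$ and $T$-weights $\varepsilon_1,\varepsilon_2$. They are highest weight vectors for $\mathfrak{sl}(W)$. The raising operator of $\alpha_\ell$ also kills them, since they have defect zero. So they generate copies of $V_{\varepsilon_1}=E$ and of $V_{\varepsilon_2}$, which is a quotient of $\bigwedge^2E$. We obtain a $G$-equivariant linear map
$$\iota:E\oplus{\textstyle\bigwedge^2}E\to\mathfrak u,\qquad \iota(w,\eta)=x_0\wedge w+\eta\quad\text{for }w\in W,\ \eta\in{\textstyle\bigwedge^2}W.$$
The formula holds on the two highest weight vectors by construction, and extends by $\mathfrak{sl}(W)$-equivariance.

Elements of $\mathfrak u$ act on $\Gamma$ by derivations that lower depth. Their exponentials are therefore algebra automorphisms. For $\gamma\in\Gamma$ and $q\in X$ define
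$$\varphi(\gamma)(q)=\big(\exp(-\iota q)\,\gamma\big)(v_0).$$
This is polynomial in $q$. Evaluation at $v_0$ is a $G$-invariant algebra homomorphism, so $\varphi:\Gamma\to A$ is a homomorphism of $G$-algebras. For $f\in Z^*$ the formula reads $\varphi(f)(q)=f(\exp(\iota q)v_0)$, where only finitely many terms contribute. In particular $\kappa=1$, which completes (c′).

**Step 4: condition (a).** Let a bar denote the $T$-equivariant projection $E\to W$ and its exterior powers. The weights $\mu$ in the kernel of $E\to W$ have $|\mu|<1$. Those in the kernel of $\bigwedge^2E\to\bigwedge^2W$ have $|\mu|<2$. By (5.1), $\iota$ sends both kernels into positive defect. So for arbitrary $(w,\eta)$, the defect zero part of $\iota(w,\eta)$ is $x_0\wedge\bar w+\bar\eta$.

Defects are nonnegative and additive. Hence the $Z^0$-component of $\exp(\iota(w,\eta))v_0$ is the pure spinor
$$\exp(x_0\wedge\bar w+\bar\eta)=(1+x_0\wedge\bar w)\wedge\exp\bar\eta .$$
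Put $h_{2j}=\omega^j/j!$ and $h_{2j+1}=v\wedge\omega^j/j!$. Let $\xi_s\in E^*$ be the weight vector dual to $x_s$. Taking $(w,\eta)=g(v,\omega)$ and reading off the coefficient of $y_i$ gives
$$\varphi(p_i)(gH)=\langle\xi_1\wedge\dots\wedge\xi_i,\ g\,h_i\rangle\qquad(1\le i\le\ell).\tag{5.2}$$
Now $\xi_1\wedge\dots\wedge\xi_i$ is a lowest weight vector of weight $-\varepsilon_i$. So the function (5.2) generates $A(\varepsilon_i)$, provided it is nonzero.

In types A and B it is nonzero because $h_i\ne0$ and $\bigwedge^iE$ is irreducible.

In type C, let $j=\lfloor i/2\rfloor$, and use the dual basis to form
$$a_s^*+a_{m+s}^*,\qquad b_s^*-b_{m+s}^*\qquad(1\le s\le j).$$
If $i$ is odd, add $a_m^*$ to this list; in that case $j<m$. These $i$ independent forms span an isotropic subspace of $E^*$, and their wedge product pairs with $h_i$ to give $\pm1$. By Witt's theorem they are the images of $\xi_1,\dots,\xi_i$ under an element of $G$. So (5.2) is nonzero in this case too, and (a) holds. ∎

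### Agreement with the data of [CM]

The ridge in [CM] is $w_i=s_{\gamma_i}s_1\cdots s_{i-1}w_{i-1}$, with $\gamma_i=\alpha_0$ for odd $i$ and $\gamma_i=\beta_0$ for even $i$. In the spin model, $w_i[v_0]=[y_i]$. The vector $y_\ell$ is a lowest weight vector for $K_0$ and a highest weight vector for $G$. Therefore
$$\mathcal S=\overline{GB_K[y_\ell]}=\overline{B_KG[y_\ell]}=\overline{B_Kw_Gw_\ell[v_0]},$$
which is the Schubert variety of [CM].

Their homomorphism sends $f\in Z^*$ to $gH\mapsto f(ge^zv_0)$, where $z=\iota(v,\omega)$ up to rescaling $v$ and $\omega$. This is our $\varphi$, and such rescaling does not affect the proof.

Finally, $Z^*/N$ is dual to the $G$-module generated by $Z^0$. As an $\mathfrak{sl}(W)$-module, $Z^0$ is generated by $y_0,\dots,y_\ell$. These are highest weight vectors for $G$ of weights $0,\varepsilon_1,\dots,\varepsilon_\ell$. So (4.1) holds, and (5.2) gives Hp4. Thus Remark 3 applies to model varieties as well.
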